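\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\title{A short proof that hyperbolic groups are knapsack-tame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sol}{\mathsf{sol}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\LogCFL}{\mathsf{LogCFL}}

\begin{document}

\begin{abstract}
Lohrey proved that every hyperbolic group is knapsack-tame: the solutions in $\N^k$ of an
equation $g=g_1^{x_1}\cdots g_k^{x_k}$ form a semilinear set, and one can compute a representation
of this set whose entries are polynomially bounded in the length of the equation. We give a short and
elementary proof. Along the closed path of a solution, the steps away from the identity and towards it
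match like brackets. Matching steps are close in the Cayley graph, and one pigeonhole argument then
produces the periods. The same brackets give a direct proof of Lohrey's other main result, that
knapsack for a hyperbolic group lies in $\LogCFL$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{knapsack problem} for a finitely generated group $G$ was introduced by Myasnikov, Nikolaev
and Ushakov \cite{MNU}. Given words for elements $g_1,\dots,g_k,g$ of $G$, one has to decide whether
$g=g_1^{x_1}\cdots g_k^{x_k}$ can be solved in natural numbers. For hyperbolic groups, the following
is known.
\begin{itemize}
\item A solvable equation has a solution of polynomial size, and solvability can be tested in
polynomial time \cite{MNU}. Sharper bounds for integer solutions are given in \cite{BB21}.
\item The set of solutions is effectively semilinear \cite[Appendix~A]{GKLZ}. This remains true if the
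product is only required to lie in a quasiconvex subgroup \cite{FL}. Bier and Bogopolski \cite{BB22}
use hyperbolically embedded subgroups to transfer semilinearity from peripheral subgroups to
relatively hyperbolic groups.
\item Lohrey \cite[Theorem~8.1]{Loh} showed that hyperbolic groups are \emph{knapsack-tame}, which
means that a semilinear representation with polynomially bounded entries can be computed. The
polynomial does not depend on $k$. He also placed the knapsack problem in $\LogCFL$.
\end{itemize}
The proof of tameness in \cite{Loh} has four stages. The powers are made uniformly quasigeodesic with
results of Epstein and Holt \cite{EH}. The case $k=2$ is solved with an automaton and the quantitative
Parikh theorem of Kopczy\'nski and To \cite{KT}. An induction with eight cases cuts a $2k$-gon into
pieces with at most two powers. Finally, the recursion tree is analysed in order to bound the entries.

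In Section~\ref{sec-tame} we prove the same theorem without any of these stages. A solution spells a
closed path in the Cayley graph. We read a step away from $1$ as an opening bracket and a step towards
$1$ as a closing bracket. The distance between matching steps is logarithmic in the length of the
equation, however large the solution is. So only polynomially many group elements occur between
matching brackets, and a long path can be shortened at a repetition. The vectors that are subtracted
in this way are the periods. They can be added back independently, because brackets do not cross.

In Section~\ref{sec-complexity} the same brackets drive the stack of a $\LogCFL$ algorithm. This
replaces the results on growing context-sensitive languages used in \cite{Loh}. For both theorems we
quote only two facts about hyperbolic groups: the orders of torsion elements are bounded, and Dehn's
algorithm solves the word problem.

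Several of the ideas come from earlier work. Shortening a solution between two short paths with the
same label is the method of \cite{MNU}. Well-nested cancellations and periods with two non-zero entries
were used by Lohrey and Zetzsche \cite{LZ} to show that free products preserve tameness, and their
argument is the closest relative of our combinatorial part. Behind it lies the pumping of
context-free derivations \cite{Par}; see \cite{Gil} for grammars whose nonterminals are short words
in a hyperbolic group. Pairing points by their distance from a base point is the idea of layering
partitions \cite{CDEHVX}, which approximate a finite hyperbolic graph by a tree with an error
logarithmic in the size of the graph. What we add is that, on the path of a solution, this pairing has
an error bounded in terms of the equation alone, so that it can take the place of free cancellation.

\section{General notations}

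Logarithms have base $2$, and $[s,t]$ is the set of integers $r$ with $s\le r\le t$. We write $|w|$ for
the length of a word $w$ and $w[s:t]$ for its factor at the positions $[s,t]$.

The unit vectors of $\Z^k$ are $e_1,\dots,e_k$. The \emph{support} of a vector is the set of indices of
its non-zero entries. For $b\in\N^k$ and a finite set $P\subseteq\N^k$ put
\[
L(b,P)=\Big\{\,b+\sum_{p\in P}\lambda_p\,p \;\Big|\; \lambda_p\in\N\,\Big\}.
\]
A finite union of such sets is \emph{semilinear}. The list of the pairs $(b,P)$ is a \emph{semilinear
representation} of the union, and the largest entry in the list is its \emph{magnitude}.

\section{Hyperbolic groups}\label{sec-hyp}

Let $G$ be a group with a finite symmetric generating set $\Sigma$, and let $d$ be the metric of its
Cayley graph. Put $\|g\|=d(1,g)$ and $\Ball_r=\{g\in G\mid \|g\|\le r\}$. If the word $w$ represents $g$,
we also write $\|w\|$ for $\|g\|$. Paths are edge paths, and by a \emph{point} we always mean an element
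of $G$. The group is \emph{hyperbolic} if there is an integer $\delta\ge1$ such that each point on a side
of a geodesic triangle is within distance $\delta$ of a point on another side.

We fix such $G$, $\Sigma$ and $\delta$. All constants, including those in $O$-terms, depend only on these
data. We use the following textbook facts.
\begin{itemize}
\item Some constant $\omega$ bounds the orders of all torsion elements of $G$
\cite[III.$\Gamma$.3.2]{BH}.
\item Dehn's algorithm, which only shortens its input, solves the word problem of $G$ in linear space
and polynomial time \cite[III.$\Gamma$.2.6]{BH}.
\end{itemize}
The next two lemmas are classical as well. We include the standard arguments, since the form of the
bounds matters.

\begin{lemma}[cf.~{\cite[III.H.1.6]{BH}}]\label{lem-polygon}
Let $m\ge2$. In a geodesic polygon with at most $m+1$ sides, each point on a side is within distance
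$\delta\lceil\log m\rceil$ of a point on another side.
\end{lemma}

\begin{proof}
After adding trivial sides there are $2^r+1$ sides, where $r=\lceil\log m\rceil$. The case $r=1$ is the
definition. For $r>1$, join both ends of the given side to the opposite corner by geodesics. The given
point is $\delta$-close to one of these, which cuts off a polygon with $2^{r-1}+1$ sides. Now use induction.
\end{proof}

\begin{lemma}[cf.~{\cite[8.21]{GH}}]\label{lem-growth}
Let $\beta=|\Ball_{2\delta}|$. If $g\in G$ has infinite order, then $m\le\beta\,\|g^m\|$ for all $m\in\N$.
\end{lemma}

\begin{proof}
Given $r\in\N$, we count the elements $h\in\langle g\rangle\cap\Ball_r$. Choose a geodesic $\gamma$ from $1$ to
some $f\in\langle g\rangle$ that has a point $z$ at distance greater than $r+2\delta$ from both ends. Since
$hf=fh$, the geodesics $\gamma$ and $h\gamma$ are opposite sides of a quadrilateral whose other sides have
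length at most $r$. Those sides are more than $2\delta$ away from $hz$, so $hz$ is $2\delta$-close to a point
$z'$ of $\gamma$. As $\|z'\|$ and $\|z\|$ differ by at most $r+2\delta$, there are at most $2r+4\delta+1$
possibilities for $z'$. Hence there are at most $\beta(2r+4\delta+1)$ possibilities for $hz$, and so for $h$.

For $\ell\ge1$ and $r=\ell\|g^m\|+m\|g\|$, the ball $\Ball_r$ contains every $g^j$ with $|j|\le\ell m$. Thus
$2\ell m\le\beta(2r+4\delta+1)$. Divide by $2\ell$ and let $\ell\to\infty$.
\end{proof}

\section{The complexity class LogCFL}

A problem is in $\LogCFL$ if it has a logspace reduction to a context-free language. An \emph{AuxPDA} is a
nondeterministic machine with a two-way input tape, a work tape of logarithmic size and an unrestricted
stack. By a theorem of Sudborough \cite{Sud}, a problem is in $\LogCFL$ if and only if some AuxPDA
accepts it in polynomial time.

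\section{Knapsack problems}

A \emph{knapsack expression} has the form $E=u_1^{x_1}v_1\cdots u_k^{x_k}v_k$, with words
$u_i,v_i\in\Sigma^*$ and distinct variables $x_i$. Its length is $|E|=\sum_i(|u_i|+|v_i|)$. For $n\in\Z^k$ let
$E(n)$ be the word $u_1^{n_1}v_1\cdots u_k^{n_k}v_k$. The set of \emph{solutions} is
\[
\Sol(E)=\{n\in\N^k\mid E(n)=1\text{ in }G\},
\]
and the knapsack problem asks whether it is non-empty. The equation from the introduction is the case
where $v_k$ represents $g^{-1}$ and the other $v_i$ are empty. Following \cite{LZ}, we call $G$
\emph{knapsack-tame} if from $E$ one can compute a semilinear representation of $\Sol(E)$ whose
magnitude is bounded by a fixed polynomial in $|E|$.

Call a set of vectors in $\Z^k$ \emph{non-crossing} if all supports have size at most two, and no two
supports are of the form $\{i,j\}$ and $\{i',j'\}$ with $i<i'<j<j'$. The following lemma holds in every group.

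\begin{lemma}\label{lem-add}
Let $n,p,q\in\Z^k$ with $\{p,q\}$ non-crossing. If $E(n)$, $E(n+p)$ and $E(n+q)$ represent $1$, then so
does $E(n+p+q)$.
\end{lemma}

\begin{proof}
If $p=ae_i$, then $u_i^a=1$ in $G$, so adding $p$ never changes the value of $E$. The same applies to $q$.
We may therefore assume that both supports have size two.

Write $p=ae_i+a'e_j$ with $i<j$, and let $X=v_iu_{i+1}^{n_{i+1}}\cdots v_{j-1}$ be the part of $E(n)$ strictly
between the $i$-th and the $j$-th power. Adding $p$ amounts to surrounding $X$ by $u_i^a$ and $u_j^{a'}$.
Hence $u_i^aXu_j^{a'}=X$ in $G$. Likewise, adding $q$ surrounds a part $Y$ by two powers without changing
its value. Since the supports do not cross, $X$ and $Y$ are disjoint, or one of them, say $Y$, lies inside the
other. Surround $Y$ first. This preserves the value of the whole word and of the part $X$. Surrounding
that part afterwards therefore preserves the value too, and the result equals $E(n+p+q)$ in $G$.
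\end{proof}

Call $(b,P)$ \emph{admissible} if $P\subseteq\N^k$ is finite and non-crossing, $b\in\Sol(E)$, and
$b+p\in\Sol(E)$ for all $p\in P$.

\begin{corollary}\label{cor-admissible}
Let $(b,P)$ be admissible.
\begin{itemize}
\item[(i)] $L(b,P)\subseteq\Sol(E)$.
\item[(ii)] If $q\in\N^k$, $b-q\in\Sol(E)$ and $P\cup\{q\}$ is non-crossing, then $(b-q,P\cup\{q\})$ is admissible.
\end{itemize}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem-add}, $(b+q,P)$ is admissible for each $q\in P$, and (i) follows by induction. For (ii),
apply the lemma to $b$, $p$ and $-q$ for each $p\in P$.
\end{proof}

\section{Hyperbolic groups are knapsack-tame}\label{sec-tame}

We prove Lohrey's theorem in the following explicit form.

\begin{theorem}\label{thm-tame}
Every hyperbolic group $G$ is knapsack-tame. More precisely, there is a constant $c\in\N$ such that for every
knapsack expression $E$ over $G$ and $N=\max\{2,|E|\}$, the set $\Sol(E)$ is the union of the sets $L(b,P)$,
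taken over all admissible pairs $(b,P)$ with entries at most $N^c$.
\end{theorem}

Fix $E$ and $N$. For $n\in\N^k$, the factors $u_1^{n_1},v_1,\dots,u_k^{n_k},v_k$ are the \emph{blocks} of $E(n)$.
We identify a block by its place in this list. At most $N$ blocks are non-empty. Call $n$ \emph{reduced} if
$n_i$ is smaller than the order of $u_i$ in $G$ whenever this order is finite. In particular, $n_i=0$ if $n$ is
reduced and $u_i$ is empty.

\subsection{Geodesics stay close to the path}

Let $C=\max\{2\beta,\omega\}$. If $n$ is reduced, then
\begin{equation}\label{eq-block}
|x|\le CN^2(\|x\|+1)\quad\text{for every factor $x$ of a block of $E(n)$.}
\end{equation}
Indeed, a block $v_i$, or a block $u_i^{n_i}$ with $u_i$ of finite order, has length at most $\omega N$. In any
other block we have $x=u^my$, where $u$ is a cyclic shift of some $u_i$ of infinite order and $|y|<|u|\le N$.
Then $|x|\le(m+1)N$, and $m\le\beta\|u^m\|\le\beta(\|x\|+N)$ by Lemma~\ref{lem-growth}.

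The next proof uses the usual argument for the stability of quasigeodesics \cite[III.H.1.7]{BH}. We need
only one of the two inclusions, and for this one the constants in \eqref{eq-block} enter logarithmically.

\begin{lemma}\label{lem-close}
There is an integer $D=O(\log N)$ with the following property. Let $n$ be reduced, let $\pi$ be a path labelled
by a factor of $E(n)$, and let $\gamma$ be a geodesic with the same ends as $\pi$. Then every point of $\gamma$
is within distance $D$ of $\pi$.
\end{lemma}

\begin{proof}
Suppose first that the factor lies in one block. Let $z$ be a point of $\gamma$ whose distance $\rho$ from $\pi$
is maximal, and assume $\rho\ge1$. Walk from $z$ along $\gamma$ in both directions for $2\rho$ steps, stopping
early at an end of $\gamma$. Call the points reached $y_1,y_2$, and let $y_1',y_2'$ be nearest points to them on
$\pi$. Then $d(y_1',y_2')\le6\rho$.

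Go from $y_1$ to $y_1'$ along a geodesic, from there to $y_2'$ along $\pi$, and on to $y_2$ along a geodesic. This
detour stays at distance at least $\rho$ from $z$, because each of the two geodesics is either trivial, or has length
at most $\rho$ and an end at distance $2\rho$ from $z$. By \eqref{eq-block}, the detour has at most
$2\rho+CN^2(6\rho+1)\le9CN^2\rho$ edges. Taking each edge as a side, Lemma~\ref{lem-polygon} gives
\[
\rho\le\delta\lceil\log(9CN^2\rho)\rceil\le2\delta\log N+\rho/2+O(1).
\]
Hence $\rho=O(\log N)$.

In general, $\pi$ consists of at most $N$ subpaths, each within one block. Replace each of them by a geodesic.
By Lemma~\ref{lem-polygon}, every point of $\gamma$ is within distance $\delta\lceil\log N\rceil$ of one of these
geodesics, to which the first case applies.
\end{proof}

\subsection{Brackets and chords}

Let $n$ be a reduced solution, let $w=E(n)$, and let $g_r\in G$ be the value of the prefix of $w$ of length $r$.
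Call position $r$ an \emph{opening bracket} if $\|g_r\|=\|g_{r-1}\|+1$ and a \emph{closing bracket} if
$\|g_r\|=\|g_{r-1}\|-1$. At all other positions $\|g_r\|=\|g_{r-1}\|$. The sequence $\|g_r\|$ is non-negative
and begins and ends with $0$. So the brackets are well-formed, and each has a matching \emph{partner}. An
interval of positions is \emph{balanced} if it contains the partner of each of its brackets. Put
\[
R=2D+4\delta+1=O(\log N).
\]

\begin{lemma}\label{lem-balanced}
If $[s,t]$ is balanced, then $\|w[s:t]\|\le R$.
\end{lemma}

\begin{proof}
Let $h=\|g_{s-1}\|$. Since the interval is balanced, $\|g_t\|=h$ and $\|g_r\|\ge h$ for all $r\in[s-1,t]$. A
geodesic from $g_{s-1}$ to $g_t$ has length $\ell=\|w[s:t]\|$. Choose a point $z$ on it at distance at least
$(\ell-1)/2$ from both ends. Lemma~\ref{lem-close} gives $\|z\|\ge h-D$.

On the other hand, $z$ is $\delta$-close to a point $z'$ on a geodesic from $1$ to some $g\in\{g_{s-1},g_t\}$.
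Therefore
\[
\|z\|\le\|z'\|+\delta=h-d(z',g)+\delta\le h-(\ell-1)/2+2\delta .
\]
The two bounds together give $\ell\le R$.
\end{proof}

We now record those properties of the brackets that will survive when $w$ is shortened. Put
$K=CN^3(R+1)+1$. A \emph{chord system} for $n$ is a set of intervals $[s,t]$ of positions of $w=E(n)$, called
\emph{chords} with \emph{ends} $s$ and $t$, such that:
\begin{itemize}
\item[(C1)] The two ends of a chord lie in different blocks; we say that the chord \emph{joins} these blocks.
Distinct chords have no common end and are disjoint or nested.
\item[(C2)] $\|w[s:t]\|\le R$ for every chord $[s,t]$.
\item[(C3)] Every \emph{gap}, that is, every maximal interval of positions without chord ends, has fewer than
$K$ elements.
\end{itemize}

\begin{lemma}\label{lem-chords}
Every reduced solution has a chord system.
\end{lemma}

\begin{proof}
Take all intervals $[s,t]$ such that $s$ and $t$ are partners in different blocks. Then (C1) is clear, and (C2)
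follows from Lemma~\ref{lem-balanced}.

For (C3), let $J$ be the intersection of a gap with a block. A bracket $r\in J$ is not a chord end, so its partner
$r'$ lies in the same block. The brackets between $r$ and $r'$ are matched with each other, so none of them is a
chord end either. Hence $r'\in J$, and $J$ is balanced. Lemma~\ref{lem-balanced} and \eqref{eq-block} give
$|J|\le CN^2(R+1)$. A gap meets at most $N$ blocks, and (C3) follows.
\end{proof}

\subsection{Shortening a solution}

Put
\[
T=N^2\,|\Ball_R|\qquad\text{and}\qquad B=(N^2T+1)K .
\]
Since $|\Ball_R|\le(|\Sigma|+1)^R$ and $R=O(\log N)$, there is a constant $c\in\N$ with $B\le N^c$.

\begin{lemma}\label{lem-shorten}
Let $n$ be a reduced solution with a chord system $M$, and suppose that $|E(n)|\ge B$. Then $M$ joins two
blocks $u_i^{n_i}$ and $u_j^{n_j}$ such that, for some $q\in[0,B]^k$ with support $\{i,j\}$, the vector $n-q$ is a
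reduced solution. Moreover, $n-q$ has a chord system that joins only pairs of blocks joined by $M$.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}
\draw (0,0)--(11,0);
\foreach \x in {0.5,4.5,6.5,10.5} {\draw (\x,-.15)--(\x,.15);}
\foreach \x/\y in {1.2/9.8,2/9,2.7/8.3,3.4/7.6,4.1/6.9} {\draw (\x,0) to[out=45,in=135] (\y,0);}
\draw[line width=2.5pt] (2,0)--(3.3,0);
\draw[line width=2.5pt] (7.7,0)--(9,0);
\node[anchor=base] at (2,-.45) {$s$};
\node[anchor=base] at (3.45,-.45) {$s'$};
\node[anchor=base] at (7.6,-.45) {$t'$};
\node[anchor=base] at (9,-.45) {$t$};
\node at (2.5,-.95) {block $u_i^{n_i}$};
\node at (8.5,-.95) {block $u_j^{n_j}$};
\end{tikzpicture}
\caption{Chords joining two blocks. The bold intervals are deleted.}\label{fig-cut}
\end{figure}

\begin{proof}
Let $w=E(n)$. By (C3), an interval with at most $m$ chord ends has fewer than $(m+1)K$ positions. So $w$ has
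more than $N^2T$ chord ends. There are fewer than $N^2/2$ pairs of non-empty blocks, and hence some pair is
joined by more than $T$ chords. Both of these blocks are longer than $T\ge N$, so they are powers $u_i^{n_i}$ and
$u_j^{n_j}$ with $i<j$.

The chords joining them overlap and are therefore nested. Consider the $T+1$ innermost ones. By (C2) and the
pigeonhole principle, two of these, say $[s,t]\supsetneq[s',t']$, satisfy
\[
s\equiv s'\pmod{|u_i|},\qquad t\equiv t'\pmod{|u_j|},\qquad w[s:t]=w[s':t']\text{ in }G .
\]
Delete the intervals $I=[s,s'-1]$ and $J=[t'+1,t]$ from $w$; see Figure~\ref{fig-cut}. The value of $w$ does not
change. By the two congruences, the new word is $E(n-q)$, where
\[
q=\frac{|I|}{|u_i|}\,e_i+\frac{|J|}{|u_j|}\,e_j .
\]
Thus $n-q$ is a reduced solution.

By (C1), a chord with one end in $I\cup J$ is contained in $[s,t]$ and has no end in $[s',t']$. So it has one end in
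$I$ and one in $J$, and it is among the $T+1$ chords above. It follows that $I$ and $J$ contain at most $T$ chord
ends each. Hence $|I|,|J|<(T+1)K\le B$, and $q\in[0,B]^k$.

Discard the chords with ends in $I\cup J$, and regard the others as intervals of the new word. Their ends stay in
the same blocks, and (C1) is inherited. Each of them was disjoint from $[s,t]$, was contained in $[s',t']$, or
contained $[s,t]$. In all three cases its factor keeps its value in $G$, which gives (C2). Finally, $s$ and $t$ were
chord ends and the chord $[s',t']$ is kept. So every new gap is an old gap, which gives (C3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm-tame}}

The admissible pairs with entries at most $N^c$ can be listed, because there are finitely many candidates and the
word problem is decidable. By Corollary~\ref{cor-admissible}(i), their sets $L(b,P)$ consist of solutions. It remains
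to show that they cover every $n\in\Sol(E)$.

As long as some $u_i$ has finite order $o_i$ and the $i$-th entry is at least $o_i$, subtract $o_ie_i$. Note that
$o_i\le\omega\le B$. This leads from $n$, through solutions, to a reduced solution. The latter has a chord system $M$
by Lemma~\ref{lem-chords}. Now apply Lemma~\ref{lem-shorten} repeatedly, each time with the chord system
produced by the previous step. The word gets shorter in each step, so we arrive at a reduced solution $b$ with
$|E(b)|<B$. In particular $b\in[0,B]^k$.

Let $P\subseteq[0,B]^k$ be the set of all vectors subtracted on the way. Then $n\in L(b,P)$. Each support of size
two belongs to a pair of blocks joined by $M$. Supports $\{i,j\}$ and $\{i',j'\}$ with $i<i'<j<j'$ would thus give two
chords of $M$ that are neither disjoint nor nested. So $P$ is non-crossing. Starting from the admissible pair
$(n,\emptyset)$ and applying Corollary~\ref{cor-admissible}(ii) at each subtraction, we see that $(b,P)$ is admissible.
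\qed

\section{Complexity of knapsack in hyperbolic groups}\label{sec-complexity}

The other main result of \cite{Loh} now follows from Lemma~\ref{lem-balanced}.

\begin{theorem}\label{thm-logcfl}
The knapsack problem of every hyperbolic group is in $\LogCFL$.
\end{theorem}

\begin{proof}
If $E$ has a solution, then by Theorem~\ref{thm-tame} it has one in $[0,N^c]^k$, which we may take to be reduced.
Our AuxPDA generates $E(n)$ letter by letter for a guessed $n\in[0,N^c]^k$. It guesses the exponents one at a time,
so logarithmic space suffices for this.

Let $R'\ge R$ be a fixed integer multiple of $\lceil\log N\rceil$, and call a word \emph{short} if its length is at most
$R'$. The work tape holds a short word $y$, initially empty. For each generated letter $a$, the machine chooses one of
three moves:
\begin{enumerate}
\item Push the pair $(y,a)$ and make $y$ empty.
\item Pop a pair $(y',a')$ and replace $y$ by a short word equal to $y'a'ya$ in $G$.
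\item Replace $y$ by a short word equal to $ya$ in $G$.
\end{enumerate}
In (2) and (3) the new word is guessed and then checked with Dehn's algorithm in space $O(\log N)$. A failed move
rejects. At the end, the machine accepts if the stack is empty and $y=1$ in $G$. Its running time is polynomial.

At all times, the stack content followed by $y$ has the same value in $G$ as the prefix generated so far. So the machine
accepts only if $n$ is a solution. Conversely, let $n$ be a reduced solution. Use move (1) at opening brackets, move (2)
at closing brackets and move (3) elsewhere. Then $y$ has to represent the factor read since the last bracket that is still
open, or the whole prefix if there is none. This factor occupies a balanced interval, so it has a short representative by
Lemma~\ref{lem-balanced}. Hence there is an accepting run.
\end{proof}

Knapsack for the free group $F_2$ is $\LogCFL$-complete by a result of Lohrey and Zetzsche
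\cite[Proposition~4.26]{LZ}. As in \cite{Loh}, it follows that the problem is $\LogCFL$-complete for every hyperbolic
group that contains $F_2$.

\section{Conclusion}

Tameness and the $\LogCFL$ bound both come from the fact that balanced factors of a reduced solution represent elements
of logarithmic length. The degree $c$ of our polynomial depends on $G$, as the definition of tameness allows, because we
count all elements of $\Ball_R$. The longer argument in \cite{Loh} counts only elements of bounded length and is more
economical at this point. We leave the following questions open.
\begin{itemize}
\item What is the smallest degree that can be achieved in Theorem~\ref{thm-tame}?
\item Can the bracket argument be adapted to show that a relatively hyperbolic group with knapsack-tame peripheral
subgroups is knapsack-tame? For semilinearity, see \cite[Corollary~D]{BB22}.
\end{itemize}

\end{document}
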